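# Limits on the Entanglement of Cavity Light Produced by an Arbitrary Interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the steady-state entanglement of two cavity modes that are damped by vacuum reservoirs and governed by an arbitrary Hamiltonian. From the balance of entropy we show that their entanglement of formation never exceeds two ebits, whatever the nonlinearity, photon number and damping rates. With additional damped modes, such as a quantized pump, the bound is the entropy of a thermal mode with $J$ photons, where $J$ is the total damping rate divided by that of the pair. We then prove a converse: any ensemble whose entropy is lowered by damping can be extracted, to any accuracy and by a local measurement, from the unique steady state of some Hamiltonian. Two-mode steady states therefore approach at least 0.736 ebit at all damping rates and one ebit at very unequal rates, against 0.566 ebit for superposed coherent and subharmonic light. At very unequal rates our upper and lower bounds differ by at most one ebit, and the difference vanishes as $J\to\infty$. Finally, the logarithmic negativity, limited to $\ln2$ for the subharmonic light, is unbounded.

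**Keywords:** Entanglement of formation, Steady state, Skew information, Non-Gaussian cavity light

## 1 Introduction

The light inside a cavity is shaped by two competing processes. Interactions in the medium correlate the modes, while the mirrors let photons escape from each mode separately. The entanglement that survives at steady state is the resource that the cavity can hold permanently.

A state of two modes is entangled when it is not a mixture of product states. The variances of Einstein-Podolsky-Rosen (EPR) operators can certify this [1]. The amount of entanglement is measured by the entanglement of formation [2] or by the logarithmic negativity [3].

The standard source of entangled cavity light is the two-mode subharmonic generator, whose linearized EPR variance falls to half the vacuum level at threshold [4]. Melaku and Hirpo [5] superposed this light with two-mode coherent light. They reported 25% squeezing and an EPR variance equal to 75% of the separable bound. Stronger entanglement is possible with a third damped mode [6], and Massel [7] has recently derived squeezing limits for linear networks of damped modes.

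Sauer, Gneiting and Buchleitner [8] optimized the steady state over all Hamiltonians. They observed that the dissipator must leave the spectrum of a steady state unchanged to first order, and applied this to qubits (see also [9]). For two locally damped modes, Linowski, Gneiting and Rudnicki [10] obtained the limit $\ln2$ on the logarithmic negativity, for Gaussian states and quadratic Hamiltonians. To our knowledge, no energy-independent limit on the amount of entanglement has been published for general Hamiltonians.

In this article we remove the restriction on the Hamiltonian. We first derive an upper bound on the entanglement of formation of every steady state, Eq. (13). We next construct Hamiltonians with prescribed steady states. With these we obtain the lower bounds (24) and (25), and show that the limit $\ln2$ fails for non-Gaussian light.

## 2 Two-Mode Coherent and Subharmonic Light

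We begin by evaluating the entanglement of the light in [5], which serves as our reference. Logarithms are natural, so one ebit is $\ln2$. A mode with mean photon number $x$ has von Neumann entropy $S$ at most

$$g(x)=(x+1)\ln(x+1)-x\ln x ,\tag{1}$$

with equality for a thermal state. The function $g$ is increasing and concave.

The entanglement of formation $E_F$ is the infimum of the mean entropy of mode $a$ over all decompositions of the state into pure states, continuous decompositions included. It is symmetric in the two modes, convex, and lower semicontinuous in trace norm, and it does not increase on average under local measurements [2, 11]. The logarithmic negativity is $E_N=\ln\|\rho^{T_b}\|_1$, where $T_b$ is the partial transpose.

Let $\Delta$ be the sum of the variances of $x_a+x_b$ and $p_a-p_b$, divided by its vacuum value. For a symmetric two-mode squeezed thermal state with $\Delta\le 1$, Giedke et al. [12] proved that

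$$E_F=f(\Delta),\qquad f(\Delta)=g\!\left(\frac{(1-\Delta)^2}{4\Delta}\right).\tag{2}$$

The Q-function of the superposed light in [5] describes a displaced state of this kind. For damping rate $\kappa$ and pump parameter $\gamma<\kappa/2$, its centred moments are

$$\langle a^\dagger,a\rangle=\langle b^\dagger,b\rangle=\frac{2\gamma^2}{\kappa^2-4\gamma^2},\qquad \langle a,b\rangle=-\frac{\kappa\gamma}{\kappa^2-4\gamma^2}.$$

Hence $\Delta=\kappa/(\kappa+2\gamma)$, which tends to $1/2$ at threshold. The value $3/4$ in [5] results from taking $[a,a^\dagger]=2$, whereas we use canonical commutators. The superposed light thus has

$$E_F<g(1/8)\approx0.566\text{ ebit},\qquad E_N=-\ln\Delta<\ln2 .\tag{3}$$

## 3 Entropy Balance at Steady State

We now allow any interaction. Consider modes $a_1=a$ and $a_2=b$, together with auxiliary modes $a_3,\dots,a_N$ if $N>2$. The master equation is

$$\frac{d\rho}{dt}=-i[H,\rho]+\mathcal L\rho,\qquad \mathcal L\rho=\sum_k\kappa_k\,a_k\rho a_k^\dagger-\tfrac12(\Gamma\rho+\rho\Gamma),\tag{4}$$

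where $\Gamma=\sum_k\kappa_ka_k^\dagger a_k$, all $\kappa_k>0$, and $H$ is any self-adjoint operator. We write $\hat n$ for the total photon number and set

$$K=\sum_k\kappa_k,\qquad J=\frac{K}{\kappa_a+\kappa_b}.\tag{5}$$

Without auxiliary modes, $J=1$.

By a *steady state* we mean a density operator with $\langle\hat n^2\rangle<\infty$ such that

$$i\langle H\phi|\rho\psi\rangle-i\langle\phi|\rho H\psi\rangle=\langle\phi|(\mathcal L\rho)\psi\rangle\tag{6}$$

for all $\phi,\psi$ in the domain of $H$. The moment condition makes $\mathcal L\rho$ trace class. Applying Eq. (6) to $e^{-iHs}\phi$ and $e^{-iHs}\psi$ and integrating gives

$$e^{iHt}\rho e^{-iHt}=\rho+\int_0^te^{iHs}(\mathcal L\rho)e^{-iHs}\,ds .$$

Let $\Pi$ be the finite-rank projector onto the eigenvectors of $\rho$ with eigenvalue above some $y>0$. By Ky Fan's maximum principle, $\mathrm{Tr}(\Pi e^{iHt}\rho e^{-iHt})$ is largest at $t=0$. Its derivative there vanishes, so $\mathrm{Tr}(\Pi\mathcal L\rho)=0$. This is the spectral condition of [8, 9], now for unbounded $H$.

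Write $\rho=\sum_ip_i|i\rangle\langle i|$ in a complete eigenbasis and define the fluxes

$$F_{ij}=p_j\sum_k\kappa_k|\langle i|a_k|j\rangle|^2,\qquad \sum_{i,j}F_{ij}=\langle\Gamma\rangle .\tag{7}$$

The condition $\mathrm{Tr}(\Pi\mathcal L\rho)=0$ becomes

$$\sum_{p_i>y\ge p_j}F_{ij}=\sum_{p_j>y\ge p_i}F_{ij}.$$

We integrate these nonnegative sums against $dy/y$. The left side gives $\sum_{p_i>p_j}F_{ij}\ln(p_i/p_j)$. Since $\ln x\le x$, this is at most $\sum_k\kappa_k\langle a_ka_k^\dagger\rangle$, which is finite. The right side is then finite too. Consequently $F_{ij}=0$ whenever $p_i=0$, and

$$\sum_{i,j}F_{ij}\ln(p_j/p_i)=0\tag{8}$$

with absolute convergence. In words, damping produces no net entropy in a steady state.

## 4 Entanglement of Formation

To turn Eq. (8) into an entanglement bound, we introduce

$$W_k=\big\|[a_k,\sqrt\rho\,]\big\|_2^2=2\langle a_k^\dagger a_k\rangle+1-2\sum_{i,j}|\langle i|a_k|j\rangle|^2\sqrt{p_ip_j},\tag{9}$$

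where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. This is the sum of the Wigner-Yanase skew informations of the two quadratures of mode $k$ [13]. Using $\sqrt x\ge1+\frac12\ln x$ and Eqs. (7) and (8), we find

$$\sum_k\kappa_kW_k=K+2\sum_{i,j}F_{ij}\Big(1-\sqrt{p_i/p_j}\Big)\le K .\tag{10}$$

Therefore $\min(W_a,W_b)\le J$.

Next we decompose $\rho$ into pure states. Decompositions built from $\sqrt\rho$ go back to [14], and Kuwahara and Saito [15] used them to bound quantum correlations in thermal states. Let $|\alpha\rangle$ be a coherent state of mode $a$, and let $|m\rangle$ run over an orthonormal basis of all other modes. Put $\psi_{\alpha m}=\sqrt\rho\,|\alpha,m\rangle$. Completeness of the coherent states gives

$$\rho=\sum_m\int\frac{d^2\alpha}{\pi}\,|\psi_{\alpha m}\rangle\langle\psi_{\alpha m}| .$$

Because $a|\alpha\rangle=\alpha|\alpha\rangle$, we have $(a-\alpha)\psi_{\alpha m}=[a,\sqrt\rho\,]\,|\alpha,m\rangle$. Hence

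$$\sum_m\int\frac{d^2\alpha}{\pi}\,\big\|(a-\alpha)\psi_{\alpha m}\big\|^2=W_a .\tag{11}$$

Normalize $\psi_{\alpha m}$ and displace mode $a$ by $-\alpha$. The mode then has some mean photon number $n_{\alpha m}$, and Eq. (11) says that the ensemble average of $n_{\alpha m}$ is $W_a$. Displacement does not change entropy, so the entropy of mode $a$ in this pure state is at most $g(n_{\alpha m})$. The same estimate underlies the total-noise bound of Hertz, Cerf and De Bièvre [16].

After the auxiliary modes are traced out, $E_F$ of each member is at most the entropy of mode $a$, by concavity of the entropy. Convexity of $E_F$ and concavity of $g$ now give

$$E_F(\rho_{ab})\le g(W_a).\tag{12}$$

The same holds with $W_b$. Combining Eqs. (10) and (12), we reach the upper bound.

**Result 1.** *For every Hamiltonian and all damping rates, every steady state satisfies*

$$E_F(\rho_{ab})\le g(J).\tag{13}$$

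*Without auxiliary modes, $E_F\le g(1)=2$ ebits.*

For example, a subharmonic generator with $\kappa_a=\kappa_b=\kappa$ and a quantized pump damped at rate $\kappa_c$ has $E_F\le g(1+\kappa_c/2\kappa)$. This holds at any coupling and pump strength, with no linearization.

## 5 Stabilizing Hamiltonian

For the converse we need a supply of steady states. Here we obtain them from a strong Hamiltonian, a device used in [8, 17].

Let $V$ be a finite-dimensional space spanned by displaced number states. Suppose that it contains the vacuum and is mapped into itself by every $a_k$. Let $P$ project onto $V$, and let $Q=1-P$. For a Hermitian $H_0=PH_0P$ and $\Lambda>0$, take the finite-rank Hamiltonian

$$H=\Lambda H_0+\tfrac i2(Q\Gamma P-P\Gamma Q).\tag{14}$$

Then $Q(-iH-\Gamma/2)P=0$ and $Qa_kP=0$. A state supported in $V$ therefore stays there. It evolves under $-i\Lambda[H_0,\cdot]+\mathcal L_V$, where $\mathcal L_V$ is the dissipator with jump operators $a_k|_V$. Since $V$ is finite-dimensional, it supports a steady state $\rho_\Lambda$.

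We claim that there is no other steady state. Let $\rho$ be steady and put $\rho'=Q\rho Q$. Since $QHQ=0$, the $QQ$ block of the master equation reads $Q(\mathcal L\rho')Q=0$. Together with $\mathrm{Tr}\,\mathcal L\rho'=0$, this gives

$$\sum_k\kappa_k\mathrm{Tr}(Pa_k\rho'a_k^\dagger P)=0 ,$$

so $Pa_k\rho'=0$ for all $k$. As $Pa_k^\dagger=Pa_k^\dagger P$, also $P\Gamma\rho'=0$. All blocks of $\mathcal L\rho'$ thus vanish, and $\rho'$ is a multiple of the vacuum. The vacuum lies in $V$, so $\rho'=0$.

Suppose now that $V$ supports two different steady states. The positive and negative parts of their difference are stationary and have orthogonal supports. The support of a stationary state is invariant under the commuting operators $a_k$. It therefore contains a common eigenvector, which is a coherent state. No two coherent states are orthogonal, and this contradiction proves uniqueness.

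Next split $V$ into orthogonal subspaces, with projectors $P_n$ of rank $d_n$. Consider the Markov chain on the labels $n$ with rates

$$r(n\to n')=\frac1{d_n}\sum_k\kappa_k\|P_{n'}a_kP_n\|_2^2,\qquad n'\neq n .\tag{15}$$

If $q$ is a stationary distribution of this chain, the state

$$\sigma=\sum_nq_nP_n/d_n\tag{16}$$

satisfies $\mathrm{Tr}(P_n\mathcal L_V\sigma)=0$ for all $n$. A traceless Hermitian matrix has zero diagonal in the discrete Fourier transform of its eigenbasis. Applying this to each block gives a basis $\{e_i\}$ of $V$ in which $\sigma$ is diagonal and $\mathcal L_V\sigma$ has zero diagonal. We choose $H_0$ diagonal in this basis, with distinct eigenvalues.

Let $\sigma'$ be a limit point of $\rho_\Lambda$ as $\Lambda\to\infty$. It commutes with $H_0$, so it is diagonal. Also $\mathcal L_V\sigma'$ has zero diagonal, because $[H_0,\rho_\Lambda]$ does. The diagonals of $\sigma$ and $\sigma'$ are then both stationary for the chain with rates $\sum_k\kappa_k|\langle e_i|a_k|e_j\rangle|^2$.

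Each closed class of this chain spans a subspace invariant under all $a_k$, which contains a coherent state. There is thus only one closed class, and $\sigma'=\sigma$. We conclude that *every state of the form (16) is a trace-norm limit of unique steady states.*

## 6 A Mixture of Displaced Light Beams

We now show that entropy balance is essentially the only constraint. Let $\tau_1,\dots,\tau_r$ be states of all the modes with finite mean photon numbers, and let $w_l>0$ be probabilities. Assume that

$$\sum_lw_lS(e^{t\mathcal L}\tau_l)<\sum_lw_lS(\tau_l)\quad\text{for a sequence of times }t\downarrow0 .\tag{17}$$

We will place many copies of these states at distant points in the phase space of mode $a$, with weights spread over many scales. Such ladders are familiar from embezzling states and from models of heat baths [18]. The construction has four steps, and each introduces an arbitrarily small error.

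**Cutoff.** Let $\mathcal E$ be the span of $|0\rangle,\dots,|L\rangle$, with $L\ge2$, and put $\mathcal F=\mathcal E^{\otimes N}$. A positive definite operator $\sigma$ on $\mathcal F$ will be called a *block*. Its entropy rate is

$$s(\sigma)=-\mathrm{Tr}[(\mathcal L\sigma)\ln\sigma].$$

This function is continuous and homogeneous of degree one.

Fix a small time $t_0$ at which Eq. (17) holds. Compress $\tau_l$ to $\mathcal F$, normalize it, and mix in the maximally mixed state of $\mathcal F$ with weight $L^{-2}$. The resulting states $\tau_l^L$ converge to $\tau_l$ with bounded mean photon number. Entropy is continuous on sets of bounded mean photon number [19], so the inequality at $t_0$ persists for large $L$.

The states $e^{t\mathcal L}\tau_l^L$ are blocks, since they dominate $e^{-\Gamma t/2}\tau^L_le^{-\Gamma t/2}$. By the mean value theorem there is a $t\in(0,t_0)$ at which the blocks $\sigma_l=w_le^{t\mathcal L}\tau_l^L$ satisfy $\sum_ls(\sigma_l)<0$. They are close to $w_l\tau_l$. We round their eigenvalues to integer powers of a number $\lambda>1$, taken so close to 1 that both properties persist.

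**Cancelling the total entropy rate.** Let the block $\sigma_0$ have eigenvalue 1 on $|1,0,\dots,0\rangle$ and eigenvalue $\lambda^{-d}$ on the orthogonal complement. As $d\to\infty$, its trace tends to 1 and $s(\sigma_0)\sim\kappa_ad\ln\lambda$. For large $d$ there is therefore a small $\omega>0$ with

$$\omega s(\sigma_0)+\sum_{l\ge1}s(\sigma_l)=0 .\tag{18}$$

**Cancelling the flux at every level.** For a block $\sigma$ whose eigenvalues are powers of $\lambda$, let $\Pi_n$ project onto the eigenvalues above $\lambda^n$. Define the Laurent polynomial

$$\varphi_\sigma(z)=\sum_nz^n\,\mathrm{Tr}(\Pi_n\mathcal L\sigma).$$

It satisfies

$$s(\sigma)=-\varphi_\sigma(1)\ln\lambda,\qquad \varphi_{\lambda^h\sigma}(z)=\lambda^hz^h\varphi_\sigma(z).$$

By Eq. (18), we can write $\omega\varphi_{\sigma_0}+\sum_{l\ge1}\varphi_{\sigma_l}=(1-z)\Psi(z)$ with a Laurent polynomial $\Psi$.

For $h=1,\dots,M$, list the block $\lambda^h\sigma_l$ with real multiplicity $\lambda^{-h}/M$, multiplied by $\omega$ when $l=0$. Counted with multiplicity, the blocks of type $l\ge1$ add up to $\sigma_l$. The polynomials of all the listed blocks add up to

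$$\frac{z-z^{M+1}}{M}\,\Psi(z).\tag{19}$$

The absolute values of the coefficients in (19) have sum $O(1/M)$.

To remove this remainder we use the blocks

$$\sigma_+=1+(\lambda-1)|\mathrm{vac}\rangle\langle\mathrm{vac}|,\qquad \sigma_-=\lambda-(\lambda-1)|\mathrm{vac}\rangle\langle\mathrm{vac}| .$$

Their polynomials are the constants $K$ and $-\lambda K$. Adding blocks $\lambda^n\sigma_\pm$ with suitable multiplicities cancels (19) term by term, at a cost $O(1/M)$ in total trace.

Let $\lambda^{n_-}$ and $\lambda^{n_+}$ be the smallest and largest eigenvalues in the list. For every $n$ with $n_-\le n<n_+$ we add a further pair $\lambda^n\sigma_+$, $\lambda^n\sigma_-$ whose polynomials cancel, again with total trace $O(1/M)$. We now have a finite list of blocks $B_j$ and multiplicities $\nu_j>0$ with

$$\sum_j\nu_j\varphi_{B_j}=0 .\tag{20}$$

Let $P_n^j$ project onto the eigenvalue $\lambda^n$ of $B_j$, and put $\bar d_n=\sum_j\nu_j\mathrm{Tr}P_n^j$. Consider the chain with rates

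$$\bar r(n\to n')=\frac1{\bar d_n}\sum_{j,k}\nu_j\kappa_k\|P^j_{n'}a_kP^j_n\|_2^2 .\tag{21}$$

The added pairs give transitions in both directions between neighbouring levels, so this chain is irreducible. By Eq. (20), the distribution $\bar q_n\propto\lambda^n\bar d_n$ has no net flux across any level. It is therefore the stationary distribution. The stationary distribution of a finite irreducible chain depends continuously on the rates.

**Displacement.** Take $\lceil C\nu_j\rceil$ copies of $B_j$, for a large number $C$. Label all the copies by $x=0,\dots,m-1$. Their direct sum acts on $\mathbb C^m\otimes\mathcal F$, and we denote its spectral projectors by $P_n^0$. With these projectors and the operators $1\otimes a_k$, the rates (15) tend to (21) as $C\to\infty$. We fix a large $C$.

Define $T$ from $\mathbb C^m\otimes\mathcal E$ into the space of mode $a$ by

$$T(|x\rangle\otimes\psi)=D(xR)\psi ,$$

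where $D$ is the displacement operator. The norm of $T^\dagger T-1$ is at most a polynomial in $R$ times $e^{-R^2/2}$. For large $R$ we can thus form the isometry $Y=T(T^\dagger T)^{-1/2}$.

We have $aT=T(a+RX)$, where $X|x\rangle=x|x\rangle$. Hence $V=\mathrm{ran}\,Y\otimes\mathcal E^{\otimes(N-1)}$ meets the assumptions of Section 5. Moreover, as $R\to\infty$,

$$Y^\dagger aY=(T^\dagger T)^{1/2}(a+RX)(T^\dagger T)^{-1/2}=a+RX+o(1).$$

The other modes are unaffected by $Y$. The operator $X$ commutes with every $P_n^0$, so it does not contribute to the rates. The rates (15) for $P_n=YP_n^0Y^\dagger$ are therefore close to (21).

It follows that the state (16) is close to the image under $Y$ of the normalized direct sum of the copies. By Section 5, so is a unique steady state. Finally, we measure mode $a$ with the Kraus operators $\langle x|Y^\dagger$ and $1-YY^\dagger$. We report $l$ if copy $x$ is of type $l\ge1$, and 0 otherwise. This establishes the converse.

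**Result 2.** *Assume Eq. (17), and let $\epsilon>0$. There are a finite-rank Hamiltonian with a unique steady state $\rho$, and a measurement on mode $a$ alone, whose unnormalized outputs $\rho_l$ satisfy*

$$\sum_{l\ge1}\|\rho_l-w_l\tau_l\|_1<\epsilon .$$

## 7 Degree of Entanglement

Let $E^*$ be the supremum of $E_F(\rho_{ab})$ over all Hamiltonians and steady states, at given damping rates. By Result 2 and the properties of $E_F$ in Section 2,

$$E^*\ge\sum_lw_lE_F\big((\tau_l)_{ab}\big)$$

for every ensemble obeying Eq. (17). We now choose a suitable ensemble.

For $G>1$ define the modes

$$\tilde a=\sqrt G\,a+\sqrt{G-1}\,b^\dagger,\qquad \tilde b=\sqrt G\,b+\sqrt{G-1}\,a^\dagger .$$

Let $\tau(G,n_1,n_2)$ be the state in which they are independent and thermal, with mean photon numbers $n_1,n_2>0$. Under $\mathcal L$, these means initially change at the rates

$$\dot n_1=-\kappa_aGn_1+\kappa_b(G-1)(n_1+1),\qquad \dot n_2=-\kappa_bGn_2+\kappa_a(G-1)(n_2+1).$$

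With probability $w$ we take this state, with each auxiliary mode thermal with mean $\bar n$. With probability $1-w$ we take every mode thermal with mean $\bar n$.

By subadditivity, the entropy of each member at time $t$ is at most the sum of $g$ over the mean photon numbers of its initially thermal modes. Equality holds at $t=0$. Put

$$u(n)=1-ng'(n),\qquad v(n)=(n+1)g'(n)-1 .$$

Both functions are positive and asymptotic to $1/(2n)$, and $u<1$. The averaged upper bound on the entropy has derivative $wI-K+O(u(\bar n))$ at $t=0$, where

$$I=\kappa_a\big[Gu(n_1)+(G-1)v(n_2)\big]+\kappa_b\big[Gu(n_2)+(G-1)v(n_1)\big].\tag{22}$$

Taking $\bar n$ large, we conclude that

$$E^*\ge w\,E_F\big(\tau(G,n_1,n_2)\big)\quad\text{whenever } 0<w<1 \text{ and } wI<K .\tag{23}$$

First take $n_1=n_2=n\to\infty$ and $G=n/(2\Delta)$, with $0<\Delta<1$. The EPR variance $(2n+1)(\sqrt G-\sqrt{G-1})^2$ tends to $\Delta$, and $I$ tends to $(\kappa_a+\kappa_b)/(2\Delta)$. Eqs. (2) and (23) give the lower bound $\min(1,2J\Delta)f(\Delta)$.

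Next consider unequal damping at fixed $J$. At $n_1=0$, every vector in the support of $\tau$ has $\tilde a$ in the vacuum. Since $b=\sqrt G\,\tilde b-\sqrt{G-1}\,\tilde a^\dagger$, mode $b$ is then the output of a quantum-limited amplifier of gain $G$. Every such output has entropy at least $g(G-1)$ [20]. Hence

$$E_F\big(\tau(G,0,n_2)\big)\ge g(G-1),$$

as already noted in [20].

Fix $w$ and $G$ with $wG<J$. Choose $n_2$ so large that $w[G+(G-1)v(n_2)]<J$. Then choose $n_1>0$ so small that, by lower semicontinuity, $E_F$ is almost $g(G-1)$ or larger. Since $K\ge J\kappa_a$, Eq. (22) gives $wI<K$ once $\kappa_b/\kappa_a$ is small enough.

For $J\le2$ we take $G=2$ and $w\uparrow J/2$. For $J\ge2$ we take $G=J$ and $w\uparrow1$. We arrive at the following bounds.

**Result 3.** *For all damping rates and all $0<\Delta<1$,*

$$E^*\ge\min(1,2J\Delta)\,f(\Delta).\tag{24}$$

*At fixed $J$,*

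$$\liminf_{\kappa_b/\kappa_a\to0}E^*\ge\begin{cases}J\ln2,&1\le J\le2,\\ g(J-1),&J\ge2 .\end{cases}\tag{25}$$

For two modes, $\Delta=1/4$ in Eq. (24) gives $\frac12g(9/16)\approx0.736$ ebit. This exceeds the limit in Eq. (3) with the same damping. Eq. (25) gives one ebit.

For large $J$, the choice $\Delta=1/(2J)$ shows that $E^*\ge g(J)-\ln2-o(1)$ at all rates. Thus $E^*=\ln J+O(1)$.

The gap between Eqs. (13) and (25) is at most one ebit for every $J$. Indeed, $g(J)-J\ln2$ decreases from $\ln2$ on $[1,2]$. For $J\ge2$, concavity gives

$$g(J)-g(J-1)\le\ln\frac{J}{J-1},$$

which also shows that the gap vanishes as $J\to\infty$.

## 8 Logarithmic Negativity

Lastly we test the Gaussian limit $\ln2$ of [10]. The aim is a family of states with bounded entropy rate and diverging negativity. On the two-mode space $\mathcal E\otimes\mathcal E$, with $L\ge3$, let

$$\theta=p_0(1+\hat n)^{-4},\qquad |\xi\rangle=\tfrac12|0,0\rangle+\sum_{n=3}^L\xi_n|n,n\rangle,\qquad \xi_n=\frac{c_L}{n\ln n\,\ln\ln n}.$$

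Here $p_0$ and $c_L>0$ are normalization constants. They are bounded above and away from zero, uniformly in $L$. We put

$$U=1-2|\xi\rangle\langle\xi|,\qquad \tau=U\theta U .$$

Let $A=[\ln(1+\hat n)]^{1/2}$ and $Z=[(1+\hat n)\ln(3+\hat n)]^{1/2}$. The norm $\|Z\xi\|$ is bounded uniformly in $L$, because $\sum_n1/[n\ln n(\ln\ln n)^2]$ converges. The trace $\mathrm{Tr}(\theta Z^2)$ is uniformly bounded as well.

Each of $\|\psi\|$, $\|A\psi\|$, $\|a_k\psi\|$ and $\|Aa_k\psi\|$ is at most $\|Z\psi\|$. With $c=1+2\|Z\xi\|$, it follows that

$$\|AUa_kU\psi\|\le\|Aa_kU\psi\|+2\|A\xi\|\,\|a_kU\psi\|\le c\,\|ZU\psi\|\le c^2\|Z\psi\| .$$

The eigenvectors of $\tau$ are $U|i\rangle$, where $|i\rangle$ is a number state with $n_i$ photons in total. The eigenvalues satisfy $\ln(p_j/p_i)\le4\ln(1+n_i)$. Therefore

$$s(\tau)=\sum_{i,j}F_{ij}\ln\frac{p_j}{p_i}\le4\sum_{k=1}^2\kappa_k\sum_jp_j\big\|AUa_kU|j\rangle\big\|^2\le4(\kappa_a+\kappa_b)\,c^4\,\mathrm{Tr}(\theta Z^2).\tag{26}$$

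This bound is uniform in $L$.

Give weight $w$ to $\tau$, with any auxiliary modes in the vacuum. Give weight $1-w$ to the thermal state with one photon per mode, whose entropy rate is $-K\ln2$. By Eq. (26), condition (17) holds for some $w>0$ independent of $L$.

To estimate the negativity, note that $\langle\xi|\theta|\xi\rangle\le p_0/3$. For $3\le n\le L$ we then have

$$\langle0,n|\tau^{T_b}|n,0\rangle=\langle0,0|\tau|n,n\rangle=\xi_n\big[2\langle\xi|\theta|\xi\rangle-p_0-p_0(1+2n)^{-4}\big]\le-\frac{p_0\xi_n}{3} .$$

We test $\tau^{T_b}$ against the operator $-\sum_{n=3}^L(|n,0\rangle\langle0,n|+|0,n\rangle\langle n,0|)$, which has finite rank and norm one. The same test applies to the output $\rho_1$ of Result 2, which is arbitrarily close to $w\tau$.

The trace norm of the partial transpose does not increase on average under local measurements [3]. So there is a unique steady state with

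$$\|\rho_{ab}^{T_b}\|_1\ge\tfrac23\,w\,p_0\sum_{n=3}^L\xi_n-1 .\tag{27}$$

The sum diverges as $L\to\infty$.

**Result 4.** *For any damping rates, there are finite-rank Hamiltonians whose unique steady states have arbitrarily large logarithmic negativity.*

## Conclusion

We have bounded the steady-state entanglement of damped cavity modes with no assumption on their interaction. The entanglement of formation is at most $g(J)$, which is two ebits for a pair of modes with no auxiliaries. Conversely, any ensemble whose entropy falls under damping can be recovered locally from a steady state.

Superposed coherent and subharmonic light is therefore not optimal. Its 0.566 ebit can be raised to 0.736 ebit with the same damping, and to one ebit with very unequal damping. The Gaussian limit $\ln2$ on the logarithmic negativity can be exceeded by any amount.

Two questions remain open. Our bounds meet only asymptotically in $J$, and for two modes we know only that the supremum over all Hamiltonians and damping rates lies between one and two ebits. Also, our Hamiltonians are existence constructions with large couplings and photon numbers, and we do not know whether a low-order optical nonlinearity can approach the same values.

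## References

1. L.-M. Duan, G. Giedke, J. I. Cirac and P. Zoller, Phys. Rev. Lett. 84, 2722 (2000).
2. C. H. Bennett, D. P. DiVincenzo, J. A. Smolin and W. K. Wootters, Phys. Rev. A 54, 3824 (1996).
3. G. Vidal and R. F. Werner, Phys. Rev. A 65, 032314 (2002).
4. G. Yu. Kryuchkyan and L. A. Manukyan, arXiv:quant-ph/0304205; K. Dechoum, P. D. Drummond, S. Chaturvedi and M. D. Reid, arXiv:quant-ph/0310129.
5. M. Melaku and D. Hirpo, arXiv:1904.06060.
6. Y.-D. Wang and A. A. Clerk, Phys. Rev. Lett. 110, 253601 (2013).
7. F. Massel, *Quantum limits on squeezing*, arXiv:2604.22500.
8. S. Sauer, C. Gneiting and A. Buchleitner, arXiv:1302.4690 and arXiv:1310.6537.
9. T. Linowski, Ł. Rudnicki and C. Gneiting, *Spectral stabilizability*, arXiv:2212.12245.
10. T. Linowski, C. Gneiting and Ł. Rudnicki, *Stabilizing entanglement in two-mode Gaussian states*, arXiv:2007.04004.
11. M. E. Shirokov, Izv. Math. 74, 849 (2010).
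12. G. Giedke, M. M. Wolf, O. Krüger, R. F. Werner and J. I. Cirac, Phys. Rev. Lett. 91, 107901 (2003).
13. E. P. Wigner and M. M. Yanase, Proc. Natl. Acad. Sci. USA 49, 910 (1963); S. Luo and Y. Zhang, Phys. Rev. A 100, 032116 (2019).
14. L. P. Hughston, R. Jozsa and W. K. Wootters, Phys. Lett. A 183, 14 (1993).
15. T. Kuwahara and K. Saito, Phys. Rev. X 12, 021022 (2022).
16. A. Hertz, N. J. Cerf and S. De Bièvre, arXiv:2004.11782.
17. B. Recht, Y. Maguire, S. Lloyd, I. L. Chuang and N. A. Gershenfeld, arXiv:quant-ph/0210078.
18. W. van Dam and P. Hayden, Phys. Rev. A 67, 060302 (2003); M. Horodecki and J. Oppenheim, Nat. Commun. 4, 2059 (2013).
19. A. Winter, Commun. Math. Phys. 347, 291 (2016).
20. V. Giovannetti, A. S. Holevo and R. García-Patrón, Commun. Math. Phys. 334, 1553 (2015); V. Giovannetti, R. García-Patrón, N. J. Cerf and A. S. Holevo, Nat. Photonics 8, 796 (2014).
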